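# A Trace Theorem for Singular Yamabe Metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazzeo, Pollack and Uhlenbeck showed that the complete conformal metrics of scalar curvature $n(n-1)$ on the complement of $k$ points in $S^n$ form, locally, a real analytic variety of formal dimension $k$. They asked for natural parameters on this moduli space and for a description of its boundary. We construct $k$ canonical parameters on the whole moduli space and find their exact range, for every $n\ge3$ and every configuration of points. The range is an open $k$-cell given by one explicit inequality, and the moduli space maps properly onto it. More generally, every singular solution has a *trace*, a measure whose support is its singular set, and the same inequality characterizes the measures which occur. We deduce which strata appear in the compactified moduli space, and exactly which values and gradients a solution can have at a regular point. The proofs use no gluing. We do not prove that the trace is injective.

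## I. Introduction

Fix $n\geq3$ and set
$$a=\frac{n-2}2,\qquad c=a(a+1),\qquad \kappa=\frac{n+2}{n-2}=1+\frac2a .$$
Let $g_0$ be the round metric on $S^n\subset\mathbb R^{n+1}$, and let $\Lambda\subset S^n$ be closed. The metric $u^{2/a}g_0$ has scalar curvature $n(n-1)$ when
$$-\Delta_{g_0}u+cu=cu^\kappa,\qquad u>0\ \text{ on } S^n\setminus\Lambda. \tag{1.1}$$
The positive singular Yamabe problem asks for solutions whose metric is complete. Schoen and Yau [SY] showed that this requires $\dim\Lambda\le a$, and Schoen [S1] found solutions for every finite $\Lambda$ with at least two points. Further constructions are in [MPU2], [MP1], [MP2], [B] and [R]. Recently Li and Zhang [LZ] treated all closed sets of dimension less than $a$ with at least two points, and Chen and Ma [CM] treated finite sets in general compact manifolds. These constructions proceed by gluing. They produce solutions near a degenerate limit, in which the necks are thin or the singular points are clustered.

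Much less is known about the set of all solutions. For $\Lambda=\{p_1,\dots,p_k\}$, $k\ge2$, let $\mathcal M_\Lambda$ be the space of complete solutions, with the topology of locally uniform convergence on $S^n\setminus\Lambda$. By [CGS], completeness means that no $p_j$ is a removable singularity, and each end is then asymptotic to a Delaunay metric; see also [KMPS]. Pollack [P] proved a compactness theorem. Mazzeo, Pollack and Uhlenbeck [MPU1] proved that $\mathcal M_\Lambda$ is locally a real analytic variety of formal dimension $k$.

The last section of [MPU1] raises two global problems. One is to find natural parameters on $\mathcal M_\Lambda$. The other is to decide which spaces $\mathcal M_{\Lambda'}$, $\Lambda'\subset\Lambda$, meet its boundary. For coplanar constant mean curvature surfaces of genus zero, global parameters come from the conjugate surface construction [GKS]. No counterpart of that construction is known for (1.1).

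We shall assign to each $u\in\mathcal M_\Lambda$ a vector $\mu(u)$ of $k$ positive weights, which we call its *trace*. These are the nonlinear analogues of the coefficients of a scalar flat conformal factor $\sum\mu_j(1-x\cdot p_j)^{-a}$. Define
$$\mathcal D_\Lambda=\Big\{\mu\in(0,\infty)^k:\ \sum_{i<j}\mu_i\mu_j|p_i-p_j|^2>\Big(\sum_j\mu_j\Big)^{\frac{2n}{n-2}}\Big\}. \tag{1.2}$$
Writing $\mu=t\pi$ with $\sum\pi_j=1$, the condition becomes $t^{2/a}<1-|\sum\pi_jp_j|^2$. Hence $\mathcal D_\Lambda$ is bounded and homeomorphic to $\mathbb R^k$. Our main result is the following.

**Theorem 1.3.** *For every $n\ge3$ and every set $\Lambda$ of $k\ge2$ points, the trace is a continuous proper map of $\mathcal M_\Lambda$ onto $\mathcal D_\Lambda$. Moreover, there is a closed connected set $\mathcal P\subset\mathcal M_\Lambda$ on which it is essential: for every continuous $f:\mathcal P\to\mathcal D_\Lambda$ with relatively compact image, some $u\in\mathcal P$ satisfies $\mu(u)=f(u)$.*

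Taking $f$ constant shows that a single connected family of solutions realizes every point of $\mathcal D_\Lambda$.

Let $\overline{\mathcal M_\Lambda}$ be the closure of $\mathcal M_\Lambda$ in $C(S^n\setminus\Lambda)$. This is the compactification considered in [MPU1]. Its new points are zero, elements of the spaces $\mathcal M_{\Lambda'}$, or *round* solutions, that is, restrictions to $S^n$ of
$$U_\xi(y)=(1-|\xi|^2)^{a/2}(1-y\cdot\xi)^{-a},\qquad|\xi|<1. \tag{1.4}$$

**Theorem 1.5.** *Let $\Lambda$ and $\mathcal P$ be as in Theorem 1.3.*

*(a) Every $\Lambda'\subset\Lambda$ with at least two points occurs in $\overline{\mathcal M_\Lambda}$. In fact the trace maps $\overline{\mathcal P}\cap\mathcal M_{\Lambda'}$ onto $\mathcal D_{\Lambda'}$. If $\Lambda'$ has two points, then $\mathcal M_{\Lambda'}\subset\overline{\mathcal P}$.*

*(b) $U_\xi$ lies in $\overline{\mathcal M_\Lambda}$ if and only if $\xi$ lies in the convex hull of $\Lambda$. All these $U_\xi$, and zero, lie in $\overline{\mathcal P}$.*

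The theory extends to arbitrary singular sets. Let $\mathcal S$ be the set of nonzero $u\geq0$ in $L^\kappa(S^n)$ with $-\Delta_{g_0}u+cu\geq cu^\kappa$ as distributions. Let $\operatorname{sing}u$ be the complement of the largest open set on which $u$ is a smooth solution. Positive superharmonic functions extend across closed sets of Newtonian capacity zero. So for any such $\Lambda$, the solutions of (1.1), complete or not, are exactly the $u\in\mathcal S$ with $\operatorname{sing}u\subset\Lambda$.

**Theorem 1.6.** *Each $u\in\mathcal S$ which is not round has a canonical trace $\mu(u)$, a finite positive measure with support $\operatorname{sing}u$. A finite positive measure $\mu$ on $S^n$ is a trace if and only if*
$$\frac12\iint|p-p'|^2\,d\mu(p)\,d\mu(p')>\mu(S^n)^{\frac{2n}{n-2}}. \tag{1.7}$$

The next theorem does not mention traces. It gives the optimal a priori estimate for the value and gradient of a solution, together with its converse.

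**Theorem 1.8.** *Let $\Lambda\neq\emptyset$ be closed and of capacity zero, for example finite. Let $x\in S^n\setminus\Lambda$, and let $\sigma$ be stereographic projection from $x$ onto $x^\perp=T_xS^n$. Given $\alpha>0$ and $\beta\in T_xS^n$, the following are equivalent.*

*(i) Some solution of (1.1) with singular set $\Lambda$ has $u(x)=\alpha$ and $\nabla\log u(x)=a\beta$.*

*(ii) Some probability measure $\pi$ with support $\sigma(\Lambda)$ has mean $\beta$ and variance $\int|w-\beta|^2d\pi(w)>\alpha^{4/(n-2)}$.*

That $\beta$ lies in the convex hull of $\sigma(\Lambda)$ is a form of the convexity of round balls, which Schoen obtained by Alexandrov reflection [S2]. Bounds on $u$ with unspecified constants are in [P] and [KMPS].

The method is to extend $u$ to a solution $F$ of a degenerate elliptic equation in the unit ball. The first derivatives of $F$ all solve one linear equation, and its Martin representation produces the trace. Inequality (1.7) is a sharp gradient estimate for $F$. For the converse we move the singular points slightly into the ball, which makes the problem compact, and use a fixed point index.

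The extension rests on the light cone description of the conformal Laplacian, due to Dirac [D] and developed in [GJMS]. The gradient estimate is in the tradition of Obata [O], Yau [Y] and Modica [Mo]. The coincidence property in Theorem 1.3 is a proper version of Holsztyński's notion of a universal map [H]. We borrow the word "trace" from the theory of $\Delta u=u^q$; see [MV]. Our trace is not the measure datum $-\Delta_{g_0}u+cu-cu^\kappa$ of Baras and Pierre [BP], which vanishes for every $u\in\mathcal M_\Lambda$.

The paper is organized as follows. In §II we look at the case $k=2$. In §III we construct the extension and prove the gradient estimate. The trace is defined in §IV, and §V produces solutions with prescribed trace. The four theorems are proved in §VI, and §VII records what remains open.

## II. Delaunay Solutions

The case $\Lambda=\{\pm e_1\}$ shows what to expect. By [CGS], every $u\in\mathcal M_\Lambda$ has the form $u=w(t)\cosh^at$, where $x_1=\tanh t$ and $w''-a^2w+cw^\kappa=0$. The Cauchy data $(w,w')$ at any fixed $t$ identify $\mathcal M_\Lambda$ with the region of negative energy,
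$$w>0,\qquad w^2-(w'/a)^2>w^{\kappa+1}; \tag{2.1}$$
see [MPU1, §2].

Since $u$ depends only on $x_1$, the same formula defines a function $F(y_1)$ on the unit ball. One computes
$$F+\tfrac1a\,y_1F'=h_++h_-,\qquad \tfrac1aF'=h_+-h_-,\qquad h_\pm=\tfrac12e^{\pm t}\cosh^{a+1}t\,\big(w\pm w'/a\big)>0. \tag{2.2}$$
Put $\mu_\pm=h_\pm(0)$. Then (2.1) at $t=0$ reads $4\mu_+\mu_->(\mu_++\mu_-)^{\kappa+1}$, which is (1.2). Thus $\mathcal D_\Lambda$ is the Delaunay phase region in new linear coordinates. We shall see that every solution has an extension $F$ and a decomposition like (2.2).

## III. The Extension to the Ball

### The operators $L_b$

Let $B\subset\mathbb R^{n+1}$ be the open unit ball, $z=\sqrt{1-|y|^2}$ and $E=y\cdot\nabla$. For $b>0$ set
$$L_b=(E+b)(E+b+1)-\sum_i\partial_i^2. \tag{3.1}$$
This operator is elliptic in $B$, and it obeys the maximum principle on each smaller ball $B_\rho$. Direct calculation gives
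$$\partial_iL_a=L_{a+1}\partial_i,\qquad(E+a+2)L_a=L_{a+1}(E+a). \tag{3.2}$$
The equation for the extension is
$$L_aF=cF^\kappa\quad\text{in }B. \tag{3.3}$$
We use four descriptions of these operators. Each follows from the chain rule.

*The cone.* On $\mathcal C=\{(t,Y):t>|Y|\}$ let $\tilde f=t^{-b}f(Y/t)$ and $\Box=\partial_t^2-\Delta_Y$. Then $\Box\tilde f=t^{-b-2}(L_bf)(Y/t)$. In particular,
$$L_b(1-y\cdot\xi)^{-b}=b(b+1)(1-|\xi|^2)(1-y\cdot\xi)^{-b-2}. \tag{3.4}$$
From now on a tilde refers to $b=a$. Equation (3.3) says that $\Box\tilde F=c\tilde F^\kappa$, so it is Lorentz invariant. On $\partial\mathcal C$ the Lorentz action is the usual conformal action on solutions of (1.1).

*Hyperbolic space.* Let $g_{\mathbb H}$ be the Klein metric on $B$, with connection $D$ and Laplacian $\Delta_{\mathbb H}$. Then
$$z^{a+2}L_af=-\big(\Delta_{\mathbb H}+a(a+2)\big)(z^af). \tag{3.5}$$

*Half-space charts.* Fix $e\in S^n$. For $x\in e^\perp$ and $s\geq0$ let
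$$X(x,s)=(0,x)+\tfrac12(1,-e)+\tfrac12(|x|^2+s)(1,e).$$
After projection to $t=1$, the pair $(x,s)$ gives smooth coordinates on $\bar B\setminus\{e\}$, with $s=0$ on the sphere. For $f^\flat=\tilde f\circ X$ we have
$$(\Box\tilde f)\circ X=-(\Delta_x+4s\,\partial_s^2)f^\flat. \tag{3.6}$$
At $s=0$, the map $u\mapsto u^\flat$ is the stereographic transformation, which turns (1.1) into $-\Delta u^\flat=c(u^\flat)^\kappa$.

*The sphere $S^{n+2}$.* Regard functions on $\bar B$ as functions on $S^{n+2}\subset\mathbb R^{n+1}\times\mathbb R^2$ that are invariant under rotations of $\mathbb R^2$. Then $L_{a+1}=-\Delta_{S^{n+2}}+(a+1)(a+2)$. The boundary $S^n$ has codimension two in $S^{n+2}$, and so has capacity zero there.

For $F>0$ define
$$H=(H_0,H')=\tfrac1a\big((E+a)F,\ \nabla F\big),\qquad\text{so that}\quad F=H_0-y\cdot H'. \tag{3.7}$$
If $F$ solves (3.3), then (3.2) and $\kappa a=a+2$ give
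$$PH=0,\qquad\text{where }P=L_{a+1}-V,\quad V=c\kappa F^{\kappa-1}. \tag{3.8}$$
Let $\mathcal E$ be the set of smooth positive solutions of (3.3) with $|H'|\le H_0$. Since $d\tilde F=a(-H_0,H')$ at $t=1$, this condition says that $\tilde F$ is nonincreasing in every direction of $\bar{\mathcal C}$. Hence $\mathcal E$ is Lorentz invariant. It contains the $U_\xi$ and the functions $F$ of §II.

### The gradient estimate

For $F\in\mathcal E$ put $v=z^{-1}F^{-1/a}$. By (3.5),
$$v\,\Delta_{\mathbb H}v=(a+2)v^2+(a+1)(1+|Dv|^2). \tag{3.9}$$
The squared Minkowski norm of $d(\tilde F^{-1/a})$ is
$$Q=v^2-|Dv|^2=\frac{H_0^2-|H'|^2}{F^{\kappa+1}}. \tag{3.10}$$
By definition of $\mathcal E$ we have $Q\geq0$. The equation forces more.

**Proposition 3.11.** *If $F\in\mathcal E$, then $Q\geq1$. If $Q=1$ at a point of $B$, then $F=U_\xi$ for some $\xi$.*

*Proof.* We have $|D\log v|\le1$, and (3.9) gives $\Delta_{\mathbb H}\log v\geq(a+1)v^{-2}$. Integrating over unit balls shows that $v\geq v_*$ for a constant $v_*(n)>0$.

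Let $T=vg_{\mathbb H}-D^2v$. Then
$$DQ=2T(Dv),\qquad\operatorname{div}T=D\operatorname{tr}T,\qquad\operatorname{tr}T=(a+1)(Q-1)/v.$$
The second identity uses that the curvature is $-1$, and the third is (3.9). Consequently
$$\tfrac12\Delta_{\mathbb H}Q=\langle D\operatorname{tr}T,Dv\rangle+v\operatorname{tr}T-|T|^2.$$
With $\mathcal L=\Delta_{\mathbb H}-n\langle D\log v,D\,\cdot\,\rangle$, this and (3.9) become
$$\mathcal LQ=\frac{nQ(Q-1)}{v^2}-2|T|^2,\qquad\mathcal L\log v=\frac{(a+2)Q+a+1}{v^2}. \tag{3.12}$$

Suppose that $Q<1-2\delta$ somewhere, with $\delta>0$. Let $f=Q+\eta\log(v/v_*)\geq0$. For small $\eta>0$ we have $\inf f<1-\delta$. On the set $\{f<1-\delta\}$, both $Q<1-\delta$ and $v\le v_*e^{1/\eta}$. Since $|T|^2\geq(\operatorname{tr}T)^2/(n+1)$, on this set
$$\mathcal Lf\le v^{-2}\Big((n+1)\eta-\frac{2(a+1)^2\delta^2}{n+1}\Big).$$
For small fixed $\eta$ this is bounded above by a negative constant.

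The Omori–Yau maximum principle [Y] gives a sequence along which $f\to\inf f$, $|Df|\to0$ and $\liminf\Delta_{\mathbb H}f\geq0$. The drift of $\mathcal L$ is bounded, so $\liminf\mathcal Lf\geq0$ along this sequence. This is a contradiction, and so $Q\geq1$.

If $Q=1$ at a point, then (3.12) and the strong maximum principle give $Q\equiv1$ and $T\equiv0$. Then $\tilde F^{-1/a}$ is a positive linear function of Minkowski norm one, so $F=U_\xi$. ∎

### The Dirichlet problem

For $F\in\mathcal E$ and $0\ne Z\in\partial\mathcal C$, set $\tilde u(Z)=\sup_{Y\in\mathcal C}\tilde F(Z+Y)$. We call $u(\theta)=\tilde u(1,\theta)$ the *boundary value* of $F$. This notion is Lorentz invariant. By monotonicity, $\tilde F(Z+sY)\uparrow\tilde u(Z)$ as $s\downarrow0$, for every $Y\in\bar{\mathcal C}$ not parallel to $Z$. In particular, $F^\flat(x,s)\uparrow u^\flat(x)$ as $s\downarrow0$, and $(1+\rho)^aF(\rho\theta)\uparrow2^au(\theta)$ as $\rho\uparrow1$.

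**Proposition 3.13.** *Taking boundary values is a bijection from $\mathcal E$ to $\mathcal S$.*

*Proof. Step 1: a mean value inequality.* Let $F\in\mathcal E$. Let $\varphi(|y|)$ be the average of $(1-y\cdot p)^{-a}$ over $p\in S^n$. Then $L_a\varphi=0$, $\varphi(0)=1$, and $\varphi$ has a finite positive limit $\varphi(1)$.

Let $F_*=z^{-a}(v+1)^{-a}\le F$. By (3.5), $L_aF_*$ has the sign of
$$(v+1)\Delta_{\mathbb H}v-(a+2)(v+1)^2-(a+1)|Dv|^2=\Delta_{\mathbb H}v-(2a+4)v-1.$$
This is negative, because (3.9) and $Q\geq1$ give $\Delta_{\mathbb H}v\le(2a+3)v$. Thus $L_aF_*\le0\le L_aF$. Compare the spherical means of $F_*$ and $F$ with multiples of $\varphi$ on $B_\rho$, and let $\rho\to1$. If $\bar u$ is the mean of $u$, we obtain
$$(v(0)+1)^{-a}\le\bar u/\varphi(1)\le v(0)^{-a}. \tag{3.14}$$
In particular $u\in L^1$.

*Step 2: $u$ belongs to $\mathcal S$.* In a half-space chart, take $0\le\chi\in C_c^\infty(\mathbb R^n)$ and set $A(s)=\int F^\flat(x,s)\chi\,dx$. Then $A'\le0$. By (3.6) and monotone and dominated convergence,
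$$4sA''(s)\longrightarrow\ell=-\int\big(u^\flat\Delta\chi+c(u^\flat)^\kappa\chi\big)\,dx\in[-\infty,\infty)\qquad(s\to0). \tag{3.15}$$
If $\ell<0$, then $A'(s)\to+\infty$ as $s\to0$, which is impossible. So $\ell\geq0$, and $u\in\mathcal S$.

*Step 3: uniqueness.* Let $F_1,F_2\in\mathcal E$ have the same boundary values almost everywhere. By (3.14), $|v_1(0)-v_2(0)|\le1$. By Lorentz invariance, $|v_1-v_2|\le1$ everywhere. Where $d=v_2-v_1$ is positive, (3.9) and $1+|Dv_i|^2\le v_i^2$ give
$$\Delta_{\mathbb H}d=(a+2)d+(a+1)\frac{|Dv_2|^2-|Dv_1|^2}{v_2}-(a+1)\frac{1+|Dv_1|^2}{v_1v_2}\,d\ \geq\ d-n|Dd|.$$
The Omori–Yau principle yields $\sup d\le0$. By symmetry, $F_1=F_2$.

*Step 4: existence.* Any $u\in\mathcal S$ has a lower semicontinuous representative $u(\theta)=\int(1-\theta\cdot p)^{-a}d\nu(p)$, with $\nu$ a finite positive measure. Let
$$F_0(y)=\int(1-y\cdot p)^{-a}d\nu(p).$$
Then $L_aF_0=0$, and $F_0$ is lower semicontinuous on $\bar B$. In every chart $F_0^\flat$ is nonincreasing in $s$ and equals $u^\flat$ at $s=0$.

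For $\rho<1$ put $F_{\rho,0}=F_0$, and solve successively
$$L_aF_{\rho,i+1}=cF_{\rho,i}^\kappa\ \text{ in }B_\rho,\qquad F_{\rho,i+1}=F_0\ \text{ on }\partial B_\rho.$$
These functions increase with $i$ and with $\rho$. We claim that in every chart
$$F_{\rho,i}^\flat(x,s)\le u^\flat(x). \tag{3.16}$$
This holds for $i=0$. Suppose that it holds for $i$ and fails for $i+1$. Then for small $\eta>0$ the function $F^\flat_{\rho,i+1}-(1+\eta)u^\flat$ has a positive maximum, attained inside $B_\rho$. At that point $\partial_s^2F^\flat_{\rho,i+1}\le0$. Also $-\Delta_xF^\flat_{\rho,i+1}\geq(1+\eta)c(u^\flat)^\kappa$ there, since otherwise the function would be strictly subharmonic in $x$ near its maximum. By (3.6), $(F^\flat_{\rho,i})^\kappa\geq(1+\eta)(u^\flat)^\kappa$ at that point, a contradiction. This proves (3.16).

Fix $\theta$ with $u(\theta)<\infty$. For $y\in B$, the vector $(1,y)-\lambda(1,\theta)$ lies in $\partial\mathcal C$ when $\lambda=z^2/(2-2y\cdot\theta)\geq z^2/4$. So (3.16) gives $F_{\rho,i}(y)\le(4/z^2)^au(\theta)$. By interior estimates, $F=\sup_{\rho,i}F_{\rho,i}$ is a smooth solution of (3.3), and $F_0^\flat\le F^\flat\le u^\flat$. Setting $F^\flat(x,0)=u^\flat(x)$ makes $F^\flat$ lower semicontinuous on $\{s\geq0\}$.

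It remains to prove monotonicity. We show by induction that $F^\flat_{\rho,i}(x,s)\le F^\flat(x,s')$ whenever $0\le s'\le s$. This holds for $i=0$. If it holds for $i$ and fails for $i+1$, then for small $\eta>0$ the function
$$F^\flat_{\rho,i+1}(x,s)-(1+\eta)F^\flat(x,s')$$
has a positive maximum. At the maximum, $(x,s)\notin\partial B_\rho$ by the case $i=0$. Also $s'\neq s$ since $F_{\rho,i+1}\le F$, and $s'\neq0$ by (3.16). The second derivative test in $s$, $x$ and $s'$, together with (3.6), now gives
$$cF^\flat_{\rho,i}(x,s)^\kappa\geq-\Delta_xF^\flat_{\rho,i+1}(x,s)\geq-(1+\eta)\Delta_xF^\flat(x,s')\geq(1+\eta)cF^\flat(x,s')^\kappa.$$
This contradicts the inductive hypothesis. Hence $\partial_sF^\flat\le0$ in every chart, which means that $e\cdot H'\le H_0$ for every $e\in S^n$. So $F\in\mathcal E$, and its boundary value is $u$. ∎

We call $F$ the *extension* of $u$. By uniqueness, $u$ is round exactly when $F$ is one of the $U_\xi$.

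### Regularity at the boundary

**Lemma 3.17.** *Let $u\in\mathcal S$ have extension $F$.*

*(a) $F$ is smooth on $\bar B\setminus\operatorname{sing}u$.*

*(b) If $H$ is bounded near $\theta\in S^n$, then $\theta\notin\operatorname{sing}u$.*

*(c) If $u$ is not round, then $Q>1$ on $\bar B\setminus\operatorname{sing}u$.*

*Proof.* (a) Work in a chart near a regular point of $u$. There $\nu$ has a smooth density, so $F_0$ is continuous up to the boundary. Since $F_0^\flat\le F^\flat\le u^\flat$, the function $W=(u^\flat-F^\flat)/s$ is $o(1/s)$, locally uniformly in $x$.

Write $s=|\zeta|^2$ with $\zeta\in\mathbb R^4$. Then (3.6) becomes
$$-\Delta_{x,\zeta}W=\gamma W\quad(\zeta\neq0),\qquad\gamma=c\kappa\int_0^1\big(u^\flat-r|\zeta|^2W\big)^{\kappa-1}dr,$$
and $\gamma$ is bounded. Because $W=o(|\zeta|^{-2})$, a cutoff argument shows that $W\in L^{3/2}_{\rm loc}$ solves this equation across $\zeta=0$ as a distribution. Elliptic bootstrapping shows first that $W$ is bounded and then that it is smooth. A smooth function that is radial in $\zeta$ is smooth in $(x,s)$ [W]. Hence so is $F^\flat=u^\flat-sW$.

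(b) Here $F$ is Lipschitz near $\theta$. For $\chi$ supported near $\theta$ the derivative $A'$ in Step 2 is then bounded, which forces $\ell=0$ in (3.15). So near $\theta$ the function $u$ is a positive Lipschitz weak solution, and therefore smooth.

(c) In $B$ this is Proposition 3.11. On $S^{n+2}$ we have
$$z^{-2}\mathcal L=\Delta_{S^{n+2}}+\tfrac na\langle\nabla\log F,\nabla\,\cdot\,\rangle_{S^{n+2}}.$$
By (3.12), $z^{-2}\mathcal L(Q-1)\le nQF^{2/a}(Q-1)$. By (a), everything here is smooth on $S^{n+2}\setminus\operatorname{sing}u$, and the strong maximum principle applies. ∎

## IV. The Trace

Throughout the next two subsections $u\in\mathcal S$ is not round, $F$ is its extension, and $P$ is the operator (3.8). We use three bounds:
$$2^{-a}F(0)\le F,\qquad F\le2H_0,\qquad F^{1+1/a}\le H_0.$$
They follow from monotonicity along radii, from (3.7), and from Proposition 3.11, respectively.

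### A Liouville theorem

**Lemma 4.1.** *If $Ph=0$ and $0\le h\le CF$ in $B$, then $h=0$.*

*Proof.* The function $f=h/H_0$ is bounded and satisfies $\operatorname{div}(H_0^2\nabla f)=0$ on $S^{n+2}\setminus S^n$, with respect to the round metric. Fix $\eta>0$. On $\{f>\eta\}$ we have
$$F^{1+1/a}\le H_0\le CF/\eta,$$
so $F$ and $H_0$ are bounded on this set. For $\chi\in C_c^\infty(S^{n+2}\setminus S^n)$, testing against $\chi^2(f-\eta)_+$ gives
$$\int_{\{f>\eta\}}\chi^2H_0^2|\nabla f|^2\le4\int H_0^2(f-\eta)_+^2|\nabla\chi|^2\le C_\eta\int|\nabla\chi|^2.$$
Since $S^n$ has capacity zero, we can let $\chi\to1$ with the last integral tending to zero. Hence $\nabla f=0$ on $\{f>0\}$, and $f$ is constant.

Suppose that this constant is positive. Then $H_0$ is bounded on all of $B$. The same argument, applied to the bounded components of $H'/H_0$, shows that $H'=\xi H_0$ with $\xi$ constant. By (3.7), $\nabla\log F=a\xi/(1-y\cdot\xi)$, so $F$ is a multiple of $(1-y\cdot\xi)^{-a}$. Now (3.3) and (3.4) give $F=U_\xi$, which was excluded. ∎

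### Construction of the trace

We use Martin's representation theorem; see [Mu, §1]. Suppose that an elliptic operator $P$ with smooth coefficients on $B$ has a positive solution. Let $\Xi$ be the set of its minimal positive solutions $K$ with $K(0)=1$. Then every nonnegative solution equals $\int_\Xi K\,dm(K)$ for a unique finite positive Borel measure $m$. (If $P$ has no Green function, then $\Xi$ is a single point.) By uniqueness, the correspondence is linear and preserves order in both directions.

**Proposition 4.2.** *There is a unique family $(\mu_y)_{y\in B}$ of finite positive measures on $S^n$ such that $h_\phi(y)=\int\phi\,d\mu_y$ solves $Ph_\phi=0$ for every $\phi\in C(S^n)$, and*
$$H(y)=\int(1,p)\,d\mu_y(p). \tag{4.3}$$
*The family extends weakly continuously to $y\in\bar B\setminus\operatorname{sing}u$, and every $\mu_y$ has support $\operatorname{sing}u$.*

*Proof.* Let $m$ represent $H_0$. For each unit vector $e$ we have $0\le H_0-e\cdot H'\le2H_0$. Hence there is a Borel map $\xi:\Xi\to\bar B$ with
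$$H'=\int\xi(K)K\,dm,\qquad\text{and so}\qquad F(y)=\int(1-y\cdot\xi(K))K(y)\,dm.$$

Let $A\subset\bar B\setminus\operatorname{sing}u$ be compact, and let $h=\int_{\xi^{-1}(A)}K\,dm$. By Lemma 3.17(a), $h\le H_0$ is bounded in a neighborhood of $A\cap S^n$. Outside that neighborhood, $1-y\cdot\xi\geq\delta>0$ for all $\xi\in A$, so $h\le F/\delta$ there. As $F$ is bounded below, $h\le CF$ on $B$, and Lemma 4.1 gives $h=0$. Therefore $\xi\in\operatorname{sing}u$ almost everywhere.

Define $\mu_y$ to be the image under $\xi$ of the measure $K(y)\,dm(K)$. These measures satisfy $Ph_\phi=0$ and (4.3). They have a common support $\Sigma\subset\operatorname{sing}u$. By (3.7) and (4.3),
$$F(y)=\int(1-y\cdot p)\,d\mu_y,\qquad\tfrac1a|\nabla F|\le H_0\le\frac{F}{\min_{p\in\Sigma}(1-y\cdot p)}. \tag{4.4}$$
So $\nabla\log F$, and then $F$ and $H$, are bounded near each point of $S^n\setminus\Sigma$. Lemma 3.17(b) now shows that $\Sigma=\operatorname{sing}u$.

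For uniqueness we use Korovkin's argument. Let $\mu'_y$ be another such family. Since $|h'_\phi|\le H_0\sup|\phi|$, we can write $h'_\phi=\int(R\phi)K\,dm$. Here $R:C(S^n)\to L^\infty(m)$ is linear and positive, $R1=1$, and $R$ takes the coordinate functions to the components of $\xi$. Given $\phi$ and $\epsilon>0$, choose $M$ such that
$$|\phi(p)-\phi(e)|\le\epsilon+M(1-p\cdot e)\qquad\text{for all }p,e\in S^n.$$
Applying $R$ gives $|R\phi-\phi(e)|\le\epsilon+M(1-\xi\cdot e)$. Outside one null set this holds for a countable dense set of $e$, and hence for all $e$. Taking $e=\xi$ and $\epsilon\to0$ gives $R\phi=\phi\circ\xi$. Thus $\mu'_y=\mu_y$.

Finally, near a point of $S^n\setminus\operatorname{sing}u$ the potential $V$ is smooth and $h_\phi$ is bounded. Since $S^n$ has capacity zero in $S^{n+2}$, $h_\phi$ extends to a smooth solution on $S^{n+2}\setminus\operatorname{sing}u$. This defines $\mu_y$ at regular boundary points. For $\phi\geq0$, the function $h_\phi$ is either positive everywhere or identically zero, so the support is unchanged. ∎

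We call $\mu_y(u)$ the *trace of $u$ at $y$*. The *trace* is $\mu(u)=\mu_0(u)$. A measure on a finite set is identified with its vector of weights. By uniqueness and (2.2), this agrees with the definition in §II.

By (4.3), $H_0^2-|H'|^2=\frac12\iint|p-p'|^2d\mu_y\,d\mu_y$. So Lemma 3.17(c) says that for every $y\in\bar B\setminus\operatorname{sing}u$, the measure $\mu=\mu_y$ satisfies
$$\frac12\iint|p-p'|^2\,d\mu\,d\mu>\Big(\int(1-y\cdot p)\,d\mu\Big)^{\kappa+1}. \tag{4.5}$$
For $y=0$ this is (1.7).

### Compactness

**Lemma 4.6.** *Let $\Lambda\subset S^n$ be closed and $y_0\in\bar B\setminus\Lambda$. Let $u_i\in\mathcal S$ be nonround, with $\operatorname{sing}u_i\subset\Lambda$ and $\mu_{y_0}(u_i)\to\mu$ weakly. Then a subsequence of the extensions $F_i$ converges locally uniformly on $\bar B\setminus\Lambda$ to a function $F$, and:*

*(a) if $\mu=0$, then $F=0$;*

*(b) if $\mu$ satisfies (4.5) at $y_0$, then $F$ is the extension of a nonround $u$ with $\mu_{y_0}(u)=\mu$;*

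*(c) otherwise $F=U_\xi$, where $\xi=\int p\,d\mu/\mu(S^n)$.*

*Proof.* By (4.4), $F_i(y_0)\to\int(1-y_0\cdot p)\,d\mu$, and the functions $\log F_i$ are uniformly locally Lipschitz on the convex set $\bar B\setminus\Lambda$. This proves (a).

If $\mu\neq0$, the $F_i$ are locally bounded above and away from zero. Again by (4.4), the corresponding functions $h_\phi$ are locally bounded. They solve equations with locally bounded potentials on $S^{n+2}\setminus\Lambda$. By elliptic estimates and separability of $C(S^n)$, along a subsequence they converge locally uniformly for every $\phi$.

The limit consists of some $F\in\mathcal E$ and a weakly continuous family of measures $\mu_y$ on $\Lambda$. These satisfy $Ph_\phi=0$, (4.3), and $\mu_{y_0}=\mu$. If $F$ is not round, Proposition 4.2 identifies the $\mu_y$ as its traces, so $\mu$ satisfies (4.5). If $F=U_\xi$, then $Q=1$, so (4.5) fails, and $\xi=H'/H_0=\int p\,d\mu/\mu(S^n)$. ∎

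## V. Solutions with Prescribed Trace

Let $\Lambda=\{p_1,\dots,p_k\}$ and $y_0\in\bar B\setminus\Lambda$. Let $\mathcal D_\Lambda(y_0)$ be the set of $\mu\in(0,\infty)^k$ which satisfy (4.5) at $y_0$. Give $C(B)$ the topology of locally uniform convergence. This section proves the following.

**Proposition 5.1.** *Let $\mathcal K\subset\mathcal D_\Lambda(y_0)$ be compact and $f:C(B)\to\mathcal K$ continuous. Then there is $u\in\mathcal M_\Lambda$, with extension $F$, such that $\mu_{y_0}(u)=f(F)$.*

### Green operators

Let $G$ be the inverse of $L_{a+1}$ on $S^{n+2}$. It has a positive symmetric kernel and acts compactly on $C(\bar B)$.

The operator $L_a$ is invertible on polynomials, because it is triangular with respect to degree and has positive diagonal. Call the inverse $\mathcal G$. By (3.2),
$$\nabla\mathcal G\psi=G\nabla\psi,\qquad(E+a)\mathcal G\psi=G(E+a+2)\psi. \tag{5.2}$$
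These formulas express both $\nabla\mathcal G\psi$ and $\mathcal G\psi$ in terms of $G$. Polynomials are dense in $C^1(\bar B)$. Hence $\mathcal G$ extends to a compact operator on $C^1(\bar B)$ which satisfies (5.2), and $L_a\mathcal G\psi=\psi$ in $B$.

### A regularized problem

For $0<\tau<1$ set $q_j=1-\tau\,y\cdot p_j$. On $\bar B$ we have
$$\max\{1-\tau,\ \tfrac12(1-y\cdot p_j)\}\le q_j\le2.$$
Take $\tau$ so close to $1$ that
$$\Big(\sum\mu_j\Big)^2-\tau^2\Big|\sum\mu_jp_j\Big|^2>\Big(\sum\mu_jq_j(y_0)\Big)^{\kappa+1}\qquad\text{for all }\mu\in\mathcal K. \tag{5.3}$$

Let $\mathcal O$ be the open set of $(F,h,\lambda)\in C^1(\bar B)\times C(\bar B)^k\times\mathbb R^k$ whose entries are all strictly positive. For $0\le t\le1$, and with $V=c\kappa F^{\kappa-1}$, consider the system
$$\begin{aligned}F&=tc\,\mathcal G(F^\kappa)+\sum_j\lambda_jq_j^{-a},\\ h_j&=t\,G(Vh_j)+\lambda_jq_j^{-a-1},\\ \lambda_j&=q_j(y_0)^{a+1}\big(f_j(F)-t\,G(Vh_j)(y_0)\big).\end{aligned} \tag{5.4}$$
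The right side is a continuous, locally compact map on $\mathcal O\times[0,1]$. The last two equations imply that $h_j(y_0)=f_j(F)$.

Consider a solution in $\mathcal O$, and define $H$ by (3.7). By (5.2), both $H$ and $\sum h_j(1,\tau p_j)$ solve
$$Y=t\,G(VY)+\sum_j\lambda_jq_j^{-a-1}(1,\tau p_j).$$
Since $tG(Vh_1)<h_1$ on $\bar B$, the map $Y\mapsto tG(VY)$ is a contraction in the norm $\sup|Y|/h_1$. The two solutions therefore agree, and we obtain
$$H=\sum h_j(1,\tau p_j),\qquad F=\sum h_jq_j,\qquad|\nabla\log F|\le\frac a{\min_jq_j}. \tag{5.5}$$

**Lemma 5.6.** *The system (5.4) has a solution in $\mathcal O$ when $t=1$.*

*Proof.* We first show that the set of solutions in $\mathcal O\times[0,1]$ is compact. By (5.5), $F(y_0)=\sum f_j(F)q_j(y_0)$ lies between two positive constants. Hence $F$ is bounded in $C^1(\bar B)$ and bounded away from zero. Also $h_j\le F/(1-\tau)$ and $\lambda_j\le2^{a+1}f_j(F)$. Since $G$ and $\mathcal G$ are compact, every sequence of solutions has a convergent subsequence.

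The limit satisfies (5.4) and (5.5), with $F>0$, $h_j\geq0$ and $\lambda_j\geq0$. It lies in $\mathcal O$ provided that every $\lambda_j$ is positive.

Suppose that $\lambda_1=0$, say. Since $h_1(y_0)>0$, we have $h_1=tG(Vh_1)>0$. Multiply the equation for $h_j$ by $Vh_1$ and integrate over $S^{n+2}$. The symmetry of $G$ gives $\lambda_j=0$ for every $j$. Then $h_j-(\min h_j/h_1)h_1$ is a nonnegative solution of $Y=tG(VY)$ which vanishes somewhere, so it is zero. Thus all the $h_j$ are proportional.

It follows that $H'=\xi H_0$ with $\xi$ constant, so $F$ is a multiple of $(1-y\cdot\xi)^{-a}$. Since $L_aF=tcF^\kappa$, formula (3.4) gives
$$H_0^2-|H'|^2=tF^{\kappa+1}\le F^{\kappa+1}.$$
At $y_0$ this contradicts (5.3). This proves compactness.

The Leray–Schauder fixed point index of (5.4) on $\mathcal O$ is therefore defined and independent of $t$; see [GD]. At $t=0$, deform $f$ linearly to a constant in $(0,\infty)^k$. The solutions stay in a compact subset of $\mathcal O$ during this deformation. The resulting map is affine with nilpotent linear part, and its unique fixed point lies in $\mathcal O$. So the index is $1$. ∎

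### Passing to the limit

*Proof of Proposition 5.1.* Take the solutions given by Lemma 5.6, and let $\tau\to1$. The bounds on $F(y_0)$ and $\lambda_j$ do not depend on $\tau$. By (5.5), the functions $\log F$, $\nabla F$ and $h_j$ are locally bounded on $\bar B\setminus\Lambda$, uniformly in $\tau$. By (3.4),
$$L_aF-cF^\kappa=c(1-\tau^2)\sum\lambda_jq_j^{-a-2},\qquad Ph_j=c\kappa(1-\tau^2)\lambda_jq_j^{-a-3}.$$
Both right sides tend to zero locally uniformly on $\bar B\setminus\Lambda$.

By elliptic estimates on $S^{n+2}\setminus\Lambda$, along a subsequence the $h_j$, and with them $F$ and $H$, converge locally uniformly on $\bar B\setminus\Lambda$. In the limit,
$$F\in\mathcal E,\qquad h_j\geq0,\qquad Ph_j=0,\qquad H=\sum h_j(1,p_j),\qquad h_j(y_0)=f_j(F).$$
Since $f(F)\in\mathcal D_\Lambda(y_0)$, we have $Q(y_0)>1$. So the boundary value $u$ of $F$ is not round. By the uniqueness in Proposition 4.2, $\mu_y(u)=\sum h_j(y)\delta_{p_j}$. Hence $\mu_{y_0}(u)=f(F)$ and $\operatorname{sing}u=\Lambda$. By [CGS] the metric is complete, so $u\in\mathcal M_\Lambda$. ∎

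## VI. The Moduli Space and Its Boundary

### The range of the trace

**Proposition 6.1.** *Let $\mu$ be a finite positive measure on $S^n$, and let $y_0\in\bar B\setminus\operatorname{supp}\mu$. Then $\mu=\mu_{y_0}(u)$ for some nonround $u\in\mathcal S$ if and only if (4.5) holds at $y_0$.*

*Proof.* Necessity was shown in §IV. Conversely, approximate $\mu$ weakly by measures supported on finite subsets of $\operatorname{supp}\mu$. These eventually satisfy (4.5). By Proposition 5.1 with $f$ constant, they are traces at $y_0$. Now apply Lemma 4.6(b). ∎

*Proof of Theorem 1.6.* Combine Propositions 4.2 and 6.1, with $y_0=0$. ∎

*Proof of Theorem 1.8.* Let $q(p)=1-x\cdot p$, and let $p^\top$ be the projection of $p$ onto $x^\perp$. Then
$$\sigma(p)=p^\top/q(p),\qquad|p-p'|^2=q(p)q(p')|\sigma(p)-\sigma(p')|^2.$$
Measures $\mu$ with support $\Lambda$ correspond bijectively to pairs $(\alpha,\pi)$, where $\alpha>0$ and $\pi$ is a probability measure with support $\sigma(\Lambda)$. The correspondence is
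$$\alpha=\int q\,d\mu,\qquad\pi=\alpha^{-1}\sigma_*(q\mu).$$
The left side of (4.5) equals $\alpha^2\operatorname{Var}\pi$. So (4.5) at $y_0=x$ says that $\operatorname{Var}\pi>\alpha^{\kappa-1}=\alpha^{4/(n-2)}$.

If $\mu=\mu_x(u)$, then (4.3) and (4.4) give $u(x)=\alpha$ and
$$\nabla u(x)=a\int p^\top d\mu=a\alpha\int w\,d\pi(w).$$
The theorem now follows from Propositions 4.2 and 6.1. ∎

### Global structure

*Proof of Theorem 1.3.* By Propositions 4.2 and 5.1 and inequality (4.5), the trace maps $\mathcal M_\Lambda$ onto $\mathcal D_\Lambda$.

Suppose that $u_i\to u$ in $\mathcal M_\Lambda$. The traces are bounded, so Lemma 4.6 applies along subsequences. Every limit $F$ has boundary value $u$ off $\Lambda$, so we are in case (b), and $F$ is the extension of $u$. Thus $u\mapsto\mu(u)$ and $u\mapsto F\in C(B)$ are continuous. Lemma 4.6(b) also shows that the trace is proper.

Identify $\mathcal D_\Lambda$ with $\mathbb R^k$. Call a closed set $\mathcal Y\subset\mathcal M_\Lambda$ *essential* if every bounded continuous $f:\mathcal Y\to\mathbb R^k$ agrees with the trace at some point of $\mathcal Y$.

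The space $\mathcal M_\Lambda$ itself is essential. Indeed, let $f$ take values in a closed ball $\mathcal K$. The compact set $\mu^{-1}(\mathcal K)$ is embedded in $C(B)$ by $u\mapsto F$. By Tietze's theorem, the restriction of $f$ to this set extends to a continuous map $C(B)\to\mathcal K$. The solution given by Proposition 5.1 has its trace in $\mathcal K$, so it satisfies $\mu(u)=f(u)$.

The intersection of a chain of essential sets is essential. To see this, extend a given $f$ from the intersection to a bounded continuous map on $\mathcal M_\Lambda$. By properness, the set $\{\mu=f\}$ is compact. It meets each member of the chain, and hence it meets their intersection.

By Zorn's lemma there is a minimal essential set $\mathcal P$. If $\mathcal P$ were the disjoint union of two nonempty closed sets, neither would be essential. The two maps which show this would combine to show that $\mathcal P$ is not essential. So $\mathcal P$ is connected. ∎

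### The compactification

*Proof of Theorem 1.5.* Since $\mathcal D_\Lambda$ is bounded, Lemma 4.6 describes all limits of sequences in $\mathcal M_\Lambda$. In particular, for a round limit $U_\xi$ the point $\xi$ lies in the convex hull of $\Lambda$.

Conversely, given $\mu\in\overline{\mathcal D_\Lambda}$, choose $u_i\in\mathcal P$ with $\mu(u_i)\to\mu$ and apply Lemma 4.6. Each $\mu\in\mathcal D_{\Lambda'}$, extended by zero, lies in $\overline{\mathcal D_\Lambda}$. It yields an element of $\overline{\mathcal P}\cap\mathcal M_{\Lambda'}$ with trace $\mu$.

If $\xi=\sum\pi_jp_j\in B$ is a convex combination, then $\mu=(1-|\xi|^2)^{a/2}\pi$ lies in $\overline{\mathcal D_\Lambda}$ and makes the two sides of (1.7) equal. It yields $U_\xi$. The choice $\mu=0$ yields zero.

Finally, let $\Lambda'$ have two points. The trace determines $\tilde F$ and $d\tilde F$ at one point of $\mathcal C$. After a Lorentz transformation making $\Lambda'$ antipodal, these give the Cauchy data of the ODE in §II at some value of $t$. So the trace is injective on $\mathcal M_{\Lambda'}$, and $\mathcal M_{\Lambda'}\subset\overline{\mathcal P}$. ∎

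## VII. Concluding Remarks

### Symmetry

Some classical facts can be read directly from the trace. The left side of (1.7) vanishes for a point mass, so no solution has exactly one singular point. If $\emptyset\neq\operatorname{sing}u\subset e^\perp$, then (4.3) gives $\partial_eF=0$, so $u$ is symmetric across $e^\perp$. Neither argument uses moving planes.

The introduction of [MPU1] raises the question of solutions invariant under a symmetry which permutes the punctures. Let $\Gamma\subset O(n+1)$ preserve $\Lambda$ and a weight vector $\mu\in\mathcal D_\Lambda$. With $y_0=0$ and $f\equiv\mu$, the argument of §V can be carried out in the subspace of $\Gamma$-invariant triples $(F,h,\lambda)$. So every invariant $\mu\in\mathcal D_\Lambda$ is the trace of an invariant solution.

### The fibers of the trace

These results fall short of a classification. For $k\geq3$ we have shown that the fibers of $\mu:\mathcal M_\Lambda\to\mathcal D_\Lambda$ are compact and nonempty, but not that they are single points. We have also proved nothing about the $L^2$ nullspace of the linearized operator.

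Whenever the trace is injective on $\mathcal M_\Lambda$, Theorem 1.3 shows that $\mathcal M_\Lambda$ is homeomorphic to $\mathbb R^k$. Whenever it is injective on $\mathcal M_{\Lambda'}$, Theorem 1.5 shows that all of $\mathcal M_{\Lambda'}$ lies in $\overline{\mathcal M_\Lambda}$, as Conjecture 7.8 of the arXiv version of [MPU1] predicts. Injectivity may well depend on the dimension, and the case $n=3$ seems the natural one to decide first.
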